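\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\numberwithin{equation}{section}

\title[A short proof of noise sensitivity for the minimal crossing]{A short proof of noise sensitivity for the minimal crossing of a square in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of $\Z^2$ independent weights with a two-point law, and let $\tau(n,k)$ be the least weight of a left-right crossing of $[0,n]^2$ with vertical displacement at most $k$. Dembin and Elboim proved that exceeding a quantile of $\tau(n,k)$ is noise sensitive for $k\le n^{1/2-o(1)}$, and for larger $k$ under assumptions on the limit shape.

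We give a short proof of a stronger statement. Noise sensitivity holds for every $k=o(n)$ with no assumption, and for every $k\le n$ if the limit shape has no flat piece in the horizontal direction. The proof uses Harris' inequality and an elementary hypercontractive estimate. It needs no influences, small ball estimates or concentration inequalities.

A separate short argument shows that the variance of $\tau(n,k)$ is at least of order $(n/k)/\log(2n/k)$, which recovers and sharpens their variance bounds.
\end{abstract}

\maketitle

\section{Introduction}

In first-passage percolation, which goes back to Hammersley and Welsh \cite{HW}, the edges $e$ of $\Z^2$ carry independent non-negative weights $t_e$ with a common law $G$. The weight of a path $\gamma$ and the passage time between two vertices are
\[
T(\gamma):=\sum_{e\in\gamma}t_e,\qquad T(u,v):=\inf\{T(\gamma):\gamma\text{ joins $u$ to $v$}\}.
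\]
The book \cite{ADH} surveys the subject. This paper gives simpler proofs of the two theorems of Dembin and Elboim \cite{DE} on the lightest crossing of a square.

\subsection{The time constant and the limit shape}
If $G$ is integrable and has no atom at $0$, there is a norm $\mu$ on $\R^2$ such that for each $z\in\Z^2$,
\begin{equation}\label{eq:LLN}
T(0,\ell z)/\ell\longrightarrow\mu(z)\quad\text{as $\ell\to\infty$, almost surely and in $L^1$};
\end{equation}
see \cite[Chapter~2]{ADH}. Its unit ball is the limit shape. The norm has the symmetries of the lattice. By convexity, $\mu(x,y)$ is therefore a non-decreasing function of $|x|$ and of $|y|$. We write
\[
\varphi(h):=\mu(\ee_1+h\ee_2)-\mu(\ee_1)\ge0 .
\]

\subsection{Noise sensitivity}
Let $E_n$ be the set of edges of the square $[0,n]^2$ and let $t=(t_e)_{e\in E_n}$. For $\ep\in(0,1]$, form $t^\ep$ by replacing each weight, independently with probability $\ep$, by a fresh sample from $G$. For functions $f,g$ of the weights put
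\[
\cov_\ep(f,g):=\E[f(t)g(t^\ep)]-\E[f]\,\E[g].
\]

\begin{definition}[Benjamini--Kalai--Schramm \cite{BKS}]
Events $\mathcal A_n$, determined by the weights in $E_n$, are \emph{noise sensitive} if $\cov_\ep(\ind_{\mathcal A_n},\ind_{\mathcal A_n})\to0$ for every $\ep\in(0,1]$.
\end{definition}

Passing to the complement of an event does not change this covariance.

\subsection{Main results}
A \emph{crossing} is a self-avoiding path in $[0,n]^2$ from the left side to the right side. Its \emph{vertical displacement} is its largest height minus its smallest height. For integers $1\le k\le n$, let $\cP_k(n)$ be the set of crossings with vertical displacement at most $k$, and set
\[
\tau(n,k):=\min_{\gamma\in\cP_k(n)}T(\gamma),\qquad T_n:=\tau(n,n).
\]
The $\alpha$-quantile of a random variable $X$ is $q_\alpha(X):=\sup\{x:\P(X\le x)\le\alpha\}$. It satisfies $\P(X\ge q_\alpha(X))\ge1-\alpha$.

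The first theorem concerns two-point laws:
\begin{equation}\label{ATO}
\text{the support of $G$ is $\{a,b\}$, where $0<a<b<\infty$.}\tag{ATO}
\end{equation}
When $k$ is of order $n$ we also assume that the limit shape has no flat piece in the direction~$\ee_1$:
\begin{equation}\label{NF}
\varphi(h)>0\quad\text{for all }h\in(0,1).\tag{NF}
\end{equation}
This is weaker than the curvature assumption of \cite{DE}, which reads
\begin{equation}\label{UC}
\text{for some $c>0$,}\quad\varphi(h)\ge ch^2\quad\text{for all }h\in(0,1).\tag{UC}
\end{equation}

\begin{thm}\label{thm:noise}
Assume \eqref{ATO}. Let $\alpha\in(0,1)$ and $1\le k_n\le n$. The events
\[
\mathcal A_n:=\big\{\tau(n,k_n)\ge q_\alpha(\tau(n,k_n))\big\}
\]
are noise sensitive in each of the following cases.
\begin{enumerate}
\item $k_n/n\to0$.
\item \eqref{NF} holds. This case includes the events $\{T_n\ge q_\alpha(T_n)\}$.
\end{enumerate}
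\end{thm}

The second theorem also allows continuous laws. The relevant conditions are
\begin{gather}
\text{$G$ is absolutely continuous and has a finite mean,}\tag{ABS}\label{ABS}\\
\E[\exp(st_e)]<\infty\quad\text{for some }s>0.\tag{EXP}\label{EXP}
\end{gather}

\begin{thm}\label{thm:var}
Assume \eqref{ATO} or \eqref{ABS}.
\begin{enumerate}
\item There is $c>0$ such that for all $1\le k\le n$,
\[
\var(\tau(n,k))\ge c\,\frac{n/k}{\log(2n/k)}.
\]
\item If \eqref{EXP} and \eqref{UC} also hold, there is $c>0$ such that for all $n\ge1$,
\[
\var(T_n)\ge c\,n^{1/4}(\log 2n)^{-3/2}.
\]
\end{enumerate}
\end{thm}

Throughout, $c$ and $C$ are positive constants that depend only on $G$ and may change from line to line.

\subsection{Remarks and extensions}
The proof of part (1) of Theorem~\ref{thm:noise} bounds the covariance by a multiple of $(k_n/n)^{c\ep}$. So the noise may tend to zero, provided that $\ep_n\log(n/k_n)\to\infty$. The proof of the theorem also applies to every law with finite support in $(0,\infty)$, with $\lambda$ below taken to be the smallest mass of an atom.

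We do not verify \eqref{NF} for any two-point law. For $k_n$ of order $n$ the result thus remains conditional, as it is in \cite{DE}.

\subsection{Comparison with previous works}
Benjamini asked whether being above the median is noise sensitive for passage times. Ahlberg and de la Riva \cite{AR} introduced $\tau(n,k)$ and gave a positive answer for $k\le n^{1/22-\delta}$. Dembin and Elboim \cite[Theorem~1.1]{DE} then treated three regimes:
\begin{itemize}
\item $k_n\le n^{1/2}\exp(-C\sqrt{\log n})$, with no assumption;
\item $k_n\le n^{1-\delta}$, if the limit shape is not a polygon with few sides;
\item $k_n\le n$, under the previous assumption together with \eqref{UC}.
\end{itemize}
Part (1) of Theorem~\ref{thm:noise} contains the first two regimes, and part (2) contains the third. We know of no other treatment of $\tau(n,k)$. For geometric last-passage percolation, noise sensitivity was recently proved by Ahlberg, Hillairet and Toropova \cite{AHT}.

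All three papers bound the influences of single weights and apply a form of the Benjamini--Kalai--Schramm theorem. In \cite{DE} this requires a small ball estimate obtained by a Mermin--Wagner argument, the strict monotonicity of the time constant, a comparison with a cylinder, and a bound on the number of visits of a geodesic to one column. The third regime also requires concentration inequalities and a rate of convergence in \eqref{eq:LLN}. None of these is used in our proof of Theorem~\ref{thm:noise}. Its only outside inputs are Harris' inequality and, for part (2), the limit \eqref{eq:LLN}.

Theorem~1.2 of \cite{DE} gives the variance bounds $c(n/k)\exp(-C\sqrt{\log(n/k)})$ and $cn^{1/4-\delta}$ under the hypotheses of our Theorem~\ref{thm:var}, which implies both. (The prefactor $c$ of the first bound appears in their proof but not in their statement. It can be absorbed into $C$ when $k\le n/2$, and scaling shows that it is needed when $k=n$.) For exponential weights, polynomial lower bounds under curvature were first obtained by Damron, Houdr\'e and \"Ozdemir \cite{DHO}.

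Several of our ingredients are borrowed. Writing $\tau(n,k)$ as a minimum over strips comes from \cite{DHO,AR,DE}, and \eqref{eq:rare} below is essentially \cite[Lemma~3.1]{DE}. Lemma~\ref{lem:hyper} is the classical hypercontractive inequality of Bonami \cite{Bonami}, for a biased measure and with a non-optimal exponent; the induction in its proof is the standard one \cite[Chapters~9 and~10]{OD}. Inequality \eqref{eq:count} is an instance of Newman's covariance comparison for associated variables \cite{Newman}. Covariances for unions of independent rare events are computed in \cite[Section~6]{CD}. Lemma~\ref{lem:heavy} follows \cite[Proposition~2.7]{DE}, and Section~\ref{sec:shape} is the argument of Newman and Piza \cite{NP}, as adapted in \cite[Proposition~5.1]{DE}. The proof of Proposition~\ref{prop:tail} is related to the variance bounds of \cite{NP} and to Talagrand's level-one inequality \cite{Tal}. Our contribution is to replace the influence computation by \eqref{eq:count}, and the small ball estimate by the test variable $Z_J$ of Section~\ref{sec:var}.

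\subsection{Sketch of proof}
Cover the square by about $n/k$ horizontal strips, each meeting only its two neighbours. The event $\{\tau(n,k)<q_\alpha\}$ says that at least one strip has a light crossing. Many of the strips are independent, so each of them has a light crossing with probability $p=O(k/n)$.

Let $N$ count the strips with a light crossing. By Harris' inequality, the noise covariance of $\ind_{\{N\ge1\}}$ is at most that of $N$. The latter is a sum of $O(n/k)$ terms, and hypercontractivity bounds each term by $p^{1+\theta}$ for some $\theta>0$. The total is $O((k/n)^\theta)$, which proves part (1). Under \eqref{NF} the optimal crossing has vertical displacement $o(n)$, and part (2) follows.

For the variance, we correlate $\tau(n,k)$ with the centred number of light edges in the strip that contains the optimal path. The correlation is at least of order $n$, while this centred number is at most of order $\sqrt{nk\log(2n/k)}$. The Cauchy--Schwarz inequality then gives the bound.

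\subsection{Organization of the paper}
Section~\ref{sec:cov} proves the covariance bound, and Section~\ref{sec:noise} deduces Theorem~\ref{thm:noise} from it. Section~\ref{sec:var} proves Theorem~\ref{thm:var} and is not needed for Theorem~\ref{thm:noise}. Section~\ref{sec:shape} contains the bounds on vertical displacement used in the second part of each theorem.

\section{A covariance bound for narrow crossings}\label{sec:cov}

Assume \eqref{ATO}, fix $\ep\in(0,1]$ and let $\lambda:=\min(G(\{a\}),G(\{b\}))$. Set
\[
r:=2-\frac{\ep}{1+\log(1/\lambda)}\in(1,2),\qquad\theta:=\frac2r-1>0 .
\]
Since $\lambda^{2-r}\ge1-(2-r)\log(1/\lambda)$, this choice gives
\begin{equation}\label{eq:r}
(r-1)\lambda^{2-r}\ge1-\ep .
\end{equation}
The goal of the section is the following estimate.

\begin{prop}\label{prop:cov}
Let $1\le k\le n/2$ and $m:=\lfloor n/(2k)\rfloor$. Let $\alpha\in(0,1)$ and $x\in\R$ satisfy $\P(\tau(n,k)\ge x)\ge1-\alpha$. Then $f:=\ind_{\{\tau(n,k)<x\}}$ satisfies
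\[
0\le\cov_\ep(f,f)\le12\,|\log(1-\alpha)|^{1+\theta}\,m^{-\theta}.
\]
\end{prop}

\subsection{Two inequalities for the noise}
Harris' inequality \cite{Harris} states that two non-increasing functions of independent random variables have non-negative covariance. If $g$ is non-increasing, then so is $t\mapsto\E[g(t^\ep)\mid t]$. Hence
\begin{equation}\label{eq:harris}
\cov_\ep(f,g)\ge0\quad\text{whenever $f$ and $g$ are non-increasing.}
\end{equation}
The second inequality is hypercontractivity. We write $\|f\|_r:=\E[f^r]^{1/r}$.

\begin{lem}\label{lem:hyper}
Any non-negative functions $f,g$ of finitely many weights satisfy
\[
\E[f(t)g(t^\ep)]\le\|f\|_r\|g\|_r .
\]
\end{lem}

\begin{proof}
Suppose first that there is one edge. We may assume $\E f=\E g=1$, so that $f$ and $g$ take values in $[0,1/\lambda]$. By \eqref{eq:r}, the second derivative of $y^r$ is at least $r(1-\ep)$ on $(0,1/\lambda]$. Taylor's formula at $y=1$ gives $\E[f^r]\ge1+\frac r2(1-\ep)\var(f)$. Raising this to the power $2/r\ge1$ gives $\|f\|_r^2\ge1+(1-\ep)\var(f)$, and the same holds for $g$. By Cauchy--Schwarz,
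\[
\E[f(t)g(t^\ep)]=1+(1-\ep)\cov(f,g)\le1+(1-\ep)\sqrt{\var(f)\var(g)}\le\|f\|_r\|g\|_r .
\]

In general, induct on the number of edges. Fix an edge $e$. Let $\bar f(y)$ and $\bar g(y)$ be the $L^r$ norms of $f$ and $g$ in the other weights when $t_e=y$. Condition on $(t_e,t_e^\ep)$ and apply the induction hypothesis, and then apply the one-edge case:
\[
\E[f(t)g(t^\ep)]\le\E[\bar f(t_e)\bar g(t^\ep_e)]\le\|\bar f\|_r\|\bar g\|_r=\|f\|_r\|g\|_r.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cov}}
The following notation makes sense for any $G$ and any $1\le k\le n$. For $0\le j\le\lfloor n/k\rfloor$, the \emph{strip} $S_j$ is the set of edges of $E_n$ whose endpoints both have height in $[jk,(j+2)k)$. Let $X_j$ be the least weight of a path in $\cP_k(n)$ contained in $S_j$. A path in $\cP_k(n)$ with smallest height in $[jk,(j+1)k)$ is contained in $S_j$. Therefore
\begin{equation}\label{eq:min}
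\tau(n,k)=\min_jX_j .
\end{equation}
Note that $S_i\cap S_j=\emptyset$ when $|i-j|\ge2$.

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Let $B_j:=\{X_j<x\}$ and $p:=\P(B_0)$. There are at most $2m+2\le4m$ strips. Each is a vertical translate of a subset of $S_0$, so $\P(B_j)\le p$ for all $j$. The $m$ strips $S_0,S_2,\dots,S_{2m-2}$ are disjoint translates of $S_0$. By \eqref{eq:min} we get $1-\alpha\le(1-p)^m\le\exp(-pm)$, and so
\begin{equation}\label{eq:rare}
p\le|\log(1-\alpha)|/m .
\end{equation}

Let $N:=\sum_j\ind_{B_j}$. Then $N=f+g$, where $f=\min(N,1)$ and $g:=\max(N-1,0)$. Both $f$ and $g$ are non-increasing functions of the weights. So $\cov_\ep(N,N)$ expands into four terms, each non-negative by \eqref{eq:harris}, and
\begin{equation}\label{eq:count}
0\le\cov_\ep(f,f)\le\cov_\ep(N,N)=\sum_{i,j}\cov_\ep(\ind_{B_i},\ind_{B_j}).
\end{equation}
The terms with $|i-j|\ge2$ vanish by independence. At most $12m$ terms remain, and by Lemma~\ref{lem:hyper} each is at most $p^{2/r}=p^{1+\theta}$. Now apply \eqref{eq:rare}.
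\end{proof}

\section{Noise sensitivity of exceeding a quantile}\label{sec:noise}

For part (2) we need the following fact, proved in Section~\ref{sec:shape}.

\begin{prop}\label{prop:soft}
Assume \eqref{ATO} and \eqref{NF}. For every $\delta\in(0,1/4)$,
\[
\P\big(T_n=\tau(n,2\lfloor\delta n\rfloor)\big)\to1 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Let $q_n:=q_\alpha(\tau(n,k_n))$ and $f_n:=\ind_{\{\tau(n,k_n)<q_n\}}=1-\ind_{\mathcal A_n}$. Part (1) is Proposition~\ref{prop:cov} with $x=q_n$, since $m\to\infty$.

For part (2), fix $\delta\in(0,1/4)$. Put $k_n':=\min(k_n,2\lfloor\delta n\rfloor)$ and $f_n':=\ind_{\{\tau(n,k_n')<q_n\}}$. As $\tau(n,k)$ is non-increasing in $k$, Proposition~\ref{prop:soft} gives $\P(f_n\ne f_n')\to0$. Hence
\[
|\cov_\ep(f_n,f_n)-\cov_\ep(f_n',f_n')|\le4\,\P(f_n\ne f_n')\to0 .
\]
Moreover $\P(\tau(n,k_n')\ge q_n)\ge\P(\tau(n,k_n)\ge q_n)\ge1-\alpha$, so Proposition~\ref{prop:cov} applies to $f_n'$. It yields
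\[
\limsup_{n\to\infty}|\cov_\ep(f_n,f_n)|\le12\,|\log(1-\alpha)|^{1+\theta}\,\lfloor1/(4\delta)\rfloor^{-\theta}.
\]
Let $\delta\to0$.
\end{proof}

\section{The lower bound on the variance}\label{sec:var}

In this section $G$ satisfies \eqref{ATO} or \eqref{ABS}. In the second case, choose numbers $0<a<b$ with $G([0,a])>0$ and $G([0,b))\le10^{-3}$, which is possible because $G$ has no atoms. In both cases, call an edge \emph{light} if $t_e\le a$ and \emph{heavy} if $t_e\ge b$, and set $\beta:=G([0,a])>0$.

Theorem~\ref{thm:var} follows from the next two propositions. The second is proved in Section~\ref{sec:shape}.

\begin{prop}\label{prop:tail}
For all large $n$, all $1\le k\le n$ and any median $M$ of $\tau(n,k)$,
\[
\E\big[(M-\tau(n,k))_+^2\big]\ge c\,\frac{n/k}{\log(2n/k)} .
\]
\end{prop}

\begin{prop}\label{prop:hard}
Assume also \eqref{EXP} and \eqref{UC}. There is a constant $K$ such that, with $h_n:=\lceil Kn^{3/4}\sqrt{\log n}\,\rceil$, we have $\P(T_n=\tau(n,2h_n))\to1$.
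\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
We have $\tau(n,k)\le an$ if all edges of the square are light, and $\tau(n,k)\ge bn$ if all are heavy. So every variance in the theorem is positive, and it suffices to treat large $n$.

Let $Y\le\tau(n,k)$ be a random variable with $\P(Y\ge M)\ge1/4$, and let $Y'$ be an independent copy of $Y$. Then
\[
2\var(Y)=\E[(Y'-Y)^2]\ge\P(Y'\ge M)\,\E[(M-Y)_+^2]\ge\tfrac14\,\E\big[(M-\tau(n,k))_+^2\big].
\]
Part (1) follows from Proposition~\ref{prop:tail} with $Y=\tau(n,k)$. For part (2), take $k=2h_n$ and $Y=T_n$. Here $\P(T_n\ge M)\ge1/2-o(1)$ by Proposition~\ref{prop:hard}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tail}}
We use the following lemma, whose proof comes afterwards.

\begin{lem}\label{lem:heavy}
There is $\eta>0$ such that the following holds with probability tending to $1$ as $n\to\infty$. For every $k$, every path that attains $\tau(n,k)$ has at least $\eta n$ heavy edges.
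\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Write $\tau=\tau(n,k)$ and $f:=(M-\tau)_+$. With the notation of \eqref{eq:min}, let $J$ be the smallest index with $X_J=\tau$. Let $\pi\subset S_J$ be a path attaining $\tau$, chosen by a fixed rule. Define
\[
\psi_e:=\ind_{\{t_e\le a\}}-\beta,\qquad Z_j:=\sum_{e\in S_j}\psi_e,\qquad F_e:=f\,\ind_{\{e\in S_J\}},
\]
so that $fZ_J=\sum_eF_e\psi_e$.

Suppose that $e\in S_J$ and that we lower $t_e$. Then $X_J$ does not increase, and $X_j$ is unchanged for every strip that does not contain $e$. None of those strips can become the first minimizer. So the new strip $S_J$ still contains $e$, and $f$ has not decreased. This shows that $F_e$ is a non-increasing function of $t_e$.

Let $t'$ be obtained from $t$ by replacing $t_e$ with an independent copy $t_e'$. Then
\begin{align*}
\E[F_e\psi_e]&=(1-\beta)\,\E[F_e\ind_{\{t_e\le a\}}]-\beta\,\E[F_e\ind_{\{t_e>a\}}]\\
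&=\E\big[(F_e(t')-F_e(t))\,\ind_{\{t_e'\le a<t_e\}}\big].
\end{align*}
The last integrand is non-negative. It is at least $b-a$ when $\tau\le M$, $e$ is a heavy edge of $\pi$ and $t_e'\le a$. Indeed, in that case the replacement lowers $T(\pi)$ by at least $b-a$ and keeps $e$ in $S_J$. Summing over $e$, and using Lemma~\ref{lem:heavy} and $\P(\tau\le M)\ge1/2$, we find for large $n$ that
\begin{equation}\label{eq:lower}
\E[fZ_J]\ge\beta(b-a)\,\E\big[\,|\{e\in\pi:t_e\ge b\}|\,\ind_{\{\tau\le M\}}\big]\ge\beta(b-a)\,\eta n/4 .
\end{equation}

There are at most $2n/k$ strips, each with at most $8nk$ edges. Hoeffding's inequality and a union bound give $\P(\max_jZ_j^2\ge4nks)\le(4n/k)\exp(-s)$ for $s\ge0$. Integrating over $s$,
\begin{equation}\label{eq:upper}
\E[Z_J^2]\le4nk\big(1+\log(4n/k)\big)\le Cnk\log(2n/k).
\end{equation}
The proposition follows from \eqref{eq:lower}, \eqref{eq:upper} and $\E[f^2]\ge\E[fZ_J]^2/\E[Z_J^2]$.
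\end{proof}

\subsection{Heavy edges on the optimal path}
As in \cite{DE}, the two-point case relies on the comparison theorem of van den Berg and Kesten \cite{BK} and Marchand \cite{Marchand}; see also \cite[Theorem~2.12]{ADH}. We need the following special case. If $G\ne G^+$ are integrable laws, $G(\{0\})<1/2$, and $G^+$ stochastically dominates $G$, then their time constants on $\Z^2$ satisfy $\mu(\ee_1)<\mu^+(\ee_1)$.

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Assume \eqref{ABS}. At most $(n+1)4^n$ self-avoiding paths with $n$ edges start on the left side. Each has fewer than $n/2$ heavy edges with probability at most $2^n10^{-3n/2}$. Since $8<10^{3/2}$, with probability tending to $1$ every crossing has at least $n/2$ heavy edges.

Now assume \eqref{ATO}. Let $T^+$ and $\mu^+$ correspond to the weights $t_e+\ind_{\{t_e=b\}}$, and let $\eta_1:=(\mu^+(\ee_1)-\mu(\ee_1))/3>0$. By \eqref{eq:LLN} there is $\ell$ with $\E[T(0,\ell\ee_1)]<\ell(\mu(\ee_1)+\eta_1)$. Put $k_0:=\lceil2\ell b/a\rceil$.

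Consider first $k\ge k_0$. Join the consecutive points $(i\ell,\lfloor n/2\rfloor)$, $0\le i\le\lceil n/\ell\rceil$, by geodesics. Each geodesic has at most $\ell b/a$ edges, so for large $n$ their union contains a path in $\cP_{k_0}(n)$. By the ergodic theorem, with probability tending to $1$,
\[
\tau(n,k)\le\tau(n,k_0)\le n(\mu(\ee_1)+\eta_1)\quad\text{for all }k\ge k_0.
\]
On the other hand, apply Lemma~\ref{lem:uniform} below to $T^+$. With probability tending to $1$, every crossing $\gamma$ satisfies
\[
T^+(\gamma)\ge n(\mu^+(\ee_1)-\eta_1)=n(\mu(\ee_1)+2\eta_1).
\]
The number of heavy edges of $\gamma$ is $T^+(\gamma)-T(\gamma)$. For an optimal $\gamma$ it is therefore at least $\eta_1n$.

If $k<k_0$, every path in $\cP_k(n)$ lies in one of the bands $[0,n]\times[y,y+k_0-1]$ with $y\in\{0,\dots,n\}$. The horizontal edges of a band form $n$ columns, and the path uses an edge from each column. The number of columns made entirely of heavy edges is binomial with parameters $n$ and $G(\{b\})^{k_0}$. By Hoeffding's inequality and a union bound, with probability tending to $1$ this number is at least half its mean in every band.
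\end{proof}

\section{The limit shape and the vertical displacement}\label{sec:shape}

Let $G$ satisfy \eqref{ATO} or \eqref{ABS}. Propositions~\ref{prop:soft} and~\ref{prop:hard} both come from one deterministic lemma. Put
\[
\Lambda_n:=[-2n,2n]^2\cap\Z^2,\qquad\Delta_n:=\max_{u,v\in\Lambda_n}|T(u,v)-\mu(v-u)|.
\]

\begin{lem}\label{lem:confine}
Let $1\le h\le n/2$ be an integer. If $n\varphi(h/n)>3\Delta_n$, then $T_n=\tau(n,2h)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a path in $\Z^2$ from a vertex $u$ on the left side of the square to a vertex $v$ on the right side. Call $\gamma$ \emph{wide} if it leaves the open rectangle $(-n,2n)\times(u_2-h,u_2+h)$. In that case let $w\in\Lambda_n$ be its first vertex outside the rectangle. By the symmetries of $\mu$ and the triangle inequality,
\[
T(\gamma)+2\Delta_n\ge\mu(w-u)+\mu(v-w)\ge\mu\big(|w_1|+|n-w_1|,\,|w_2-u_2|\big)\ge\mu(n,h).
\]
For the last step, either $|w_2-u_2|=h$, or $|w_1|+|n-w_1|=3n$ and we use $\mu(3n,0)\ge\mu(n,h)$. So every wide path has weight at least
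\[
L:=\mu(n,h)-2\Delta_n>n\mu(\ee_1)+\Delta_n .
\]
By the definition of $\Delta_n$, some path from $(0,\lfloor n/2\rfloor)$ to $(n,\lfloor n/2\rfloor)$ has weight less than $L$. It is not wide, so its heights lie in $[0,n]$ and it contains a crossing. Thus $T_n<L$. A crossing that attains $T_n$ is then not wide, and so it belongs to $\cP_{2h}(n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:soft}}
Here a qualitative bound on $\Delta_n$ is enough.

\begin{lem}\label{lem:uniform}
Under \eqref{ATO}, $\Delta_n/n\to0$ in probability.
\end{lem}

\begin{proof}
Fix $\kappa>0$ and let $\ell:=\lfloor\kappa n\rfloor$. The grid $\ell\Z^2\cap\Lambda_n$ has a bounded number of points, and their differences are of the form $\ell z$ with $z$ in a fixed finite set. By \eqref{eq:LLN} and translation invariance, the maximum defining $\Delta_n$, restricted to the grid, is $o(n)$ in probability. Every vertex of $\Lambda_n$ is at most $2\kappa n$ lattice steps from the grid. Moving $u$ or $v$ by one step changes each of $T(u,v)$ and $\mu(v-u)$ by at most $b$. Hence $\Delta_n$ exceeds the restricted maximum by at most $8b\kappa n$, and $\kappa$ is arbitrary.
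\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
By \eqref{NF}, $\varphi(\lfloor\delta n\rfloor/n)\to\varphi(\delta)>0$. Apply Lemmas~\ref{lem:confine} and~\ref{lem:uniform} with $h=\lfloor\delta n\rfloor$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hard}}
This proposition is used only for part (2) of Theorem~\ref{thm:var}. We quote two standard estimates. If $G$ satisfies \eqref{EXP} and $G(\{0\})<1/2$, then for all $z\in\Z^2$ with $\|z\|_1>1$ and all $s\ge0$,
\begin{gather*}
\P\big(|T(0,z)-\E T(0,z)|\ge s\|z\|_1^{1/2}\big)\le C\exp(-cs),\\
|\E T(0,z)-\mu(z)|\le C\|z\|_1^{1/2}\log\|z\|_1 .
\end{gather*}
The first is a weak form of the main result of Damron, Hanson and Sosoe \cite{DHS}. The second is due to Alexander \cite[Theorem~3.2]{Alexander}.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Take $s$ to be a large multiple of $\log n$ and apply a union bound over the $O(n^4)$ pairs of vertices in $\Lambda_n$. For neighbouring vertices, use \eqref{EXP} directly. This gives $\Delta_n\le C\sqrt n\log n$ with probability tending to $1$. By \eqref{UC}, for large $n$ we have $n\varphi(h_n/n)\ge cK^2\sqrt n\log n$. Choose $K$ with $cK^2>3C$ and apply Lemma~\ref{lem:confine}.
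\end{proof}

\end{document}
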